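\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\title{Heisenberg categorification over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Heis}{\mathcal{H}eis}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\epf}{$\square$\medskip}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
We compute the Grothendieck ring of Khovanov's Heisenberg category over every field. We do the same for the degenerate and quantum Heisenberg categories of every central charge, roots of unity included. In quantum characteristic $e$ the answer is the part of the integral Heisenberg algebra generated, over $\Q$, by the power sums of degree not divisible by $e$. The main step shows that the affine and finite Hecke algebras of type $A$ have the same $K_0$.
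\end{abstract}

\section{Introduction}

The subject of this paper is the Grothendieck ring of the Heisenberg category. Let $\Sym$ be the ring of symmetric functions over $\Z$, with Schur functions $s_\lambda$ and power sums $p_r$. The Heisenberg algebra of central charge $k\in\Z$ is generated by two copies of $\Sym\otimes\Q$, whose elements we write as $f^+$ and $f^-$, subject to
$$ p_r^+p_s^- - p_s^-p_r^+ = kr\,\delta_{r,s}. $$
The products $s_\lambda^+s_\mu^-$ form a $\Z$-basis of a subring $\mf h_k$, and so do the products in the opposite order~\cite{BSW1}. For $e\in\{2,3,\dots,\infty\}$ put
$$ \Sym_e=\Sym\cap\Q[\,p_r : e\nmid r\,],\qquad
 \mf h_{k,e}=\mf h_k\cap\Q\langle\, p_r^\pm : e\nmid r\,\rangle . $$
Multiplication, in either order, identifies $\Sym_e\otimes\Sym_e$ with $\mf h_{k,e}$ as an abelian group. We have $\mf h_{k,\infty}=\mf h_k$. For finite $e$ the ring $\mf h_{k,e}$ corresponds to the principal Heisenberg subalgebra of $\widehat{\mf{sl}}_e$.

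Fix a field $\Bbbk$. Let $\mc H'$ be one of the following $\Bbbk$-linear monoidal categories.
\begin{itemize}
\item \emph{Degenerate case:} the category $\Heis_k$ of~\cite{Br,MS}, or its specialization $\Heis_k(\delta)$ with $\delta\in\Bbbk$. Here $e$ is the characteristic of $\Bbbk$, with $e=\infty$ in characteristic $0$. Khovanov's category~\cite{Kh} is $\Heis_{-1}(0)$.
\item \emph{Quantum case:} the category $\Heis_k(q-q^{-1},t)$ of~\cite{BSW2}, where $q,t\in\Bbbk^\times$ and $q^2\ne1$. Here $e$ is the multiplicative order of $q^2$.
\end{itemize}
Denote the generating objects by $Q_+,Q_-$ and the additive Karoubi envelope by $\mc H$. The finite Hecke algebra $H_n$, which is $\Bbbk[S_n]$ in the degenerate case, acts on $Q_+^{\otimes n}$. An idempotent $\eps\in H_n$ therefore gives an object $Q_{+,\eps}$ of $\mc H$, with dual $Q_{-,\eps}$. Using the Specht modules $S^\lambda$, set
$$ \ch(\eps)=\sum_{|\lambda|=n}\dim(\eps S^\lambda)\,s_\lambda . $$

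\begin{theorem}\label{thm-main}
For every field $\Bbbk$ and each of the categories above, the functions $\ch(\eps)$ span $\Sym_e$, and there is a ring isomorphism
$$ \gamma:\mf h_{k,e}\longrightarrow K_0(\mc H),\qquad \gamma(\ch(\eps)^\pm)=[Q_{\pm,\eps}]. $$
\end{theorem}

The proof is completed in Section~\ref{sec-ring}. It rests on a statement about the affine Hecke algebra $A_n\supset H_n$ of $GL(n)$, degenerate or quantum according to the case.

\begin{theorem}\label{thm-hecke}
Let $\Pi$ be a polynomial algebra over $\Bbbk$ on any set of variables. The inclusion $H_m\otimes H_n\subset A_m\otimes A_n\otimes\Pi$ induces an isomorphism on $K_0$. In particular, $K_0(A_n)\cong K_0(H_n)$.
\end{theorem}

Khovanov~\cite{Kh} constructed $\gamma$ for his category in characteristic $0$, proved it injective, and conjectured that it is surjective. Brundan, Savage and Webster~\cite{BSW1} proved the conjecture for all $k$. Their result is the degenerate case of Theorem~\ref{thm-main} with $e=\infty$, and we use it. To our knowledge the remaining cases are new.

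The quantum case with $e=\infty$ was predicted in the introduction of~\cite{BSW2}, following a conjecture of Licata and Savage~\cite{LS}, and the isomorphism $K_0(A_n)\cong K_0(H_n)$ was named there as the obstacle. In positive characteristic it was observed in~\cite{BSW3} that $\mc H$ has too few objects to categorify $\mf h_k$. Theorem~\ref{thm-main} identifies the ring that it does categorify. The hypothesis that $\Bbbk$ is a field is needed: over $\Z$ there are additional classes (Section~\ref{sub-remarks}). For related work on the $K$-theory of Hecke algebras in characteristic $0$, see Solleveld~\cite{So} and Bartels and L\"uck~\cite{BL}.

\medskip

When $e=\infty$, Theorem~\ref{thm-hecke} has a short proof from Quillen's theorem on filtered rings. When $e\le n$, the algebras $H_n$ and $A_n$ have infinite global dimension and that theorem does not apply. We then use homotopy $K$-theory $KH$ as an intermediary. In Section~\ref{sec-local} we show that, \'etale locally over its center, $A_n$ is glued from nilpotent extensions of smooth commutative algebras. This implies $K_0=KH_0$. In Section~\ref{sec-KH} we compute $KH_0$.

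Several ingredients come from elsewhere. The reduction to Hecke algebras is the one proposed in~\cite[Section 5]{Kh} and carried out in~\cite{BSW1}. Section~\ref{sec-local} is modelled on the stratification of quiver Hecke algebras and the Gelfand--Graev idempotents of Kleshchev and Muth~\cite{KM}, and on the cuspidal ribbons of~\cite{Ab}. The descent lemma is a version of van der Kallen's theorem~\cite{vdK}. The degenerate affine Schur algebra appears in~\cite{BI,SW}, and our description of its layers parallels the theory of global Weyl modules~\cite{CP}.

\section{Reduction to affine Hecke algebras}

\subsection{Idempotents and $K$-theory}

We write $K$ for nonconnective algebraic $K$-theory, and $NK_i(R)=K_i(R[u])/K_i(R)$. The following facts are standard, see~\cite{LT} and~\cite[Section IV.12]{Wei}.
\begin{itemize}
\item[(K1)] $K$ and $KH$ are defined for dg algebras, through their categories of perfect complexes. They commute with filtered colimits and take Verdier quotients, up to direct summands, to fiber sequences. For a dg algebra $E$ in homological degrees $\ge0$, we have $K_i(E)=K_i(\mathrm H_0E)$ for $i\le1$, and $KH(E)\simeq KH(\mathrm H_0E)$.
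\item[(K2)] $K_0$ and $KH$ do not change when a ring is divided by a nilpotent ideal. If a ring or dg algebra has an internal grading by $\N$, it has the same $KH$ as its part of degree zero.
\item[(K3)] If $K_0(R)=K_0(R[u_1,\dots,u_r])$ for all $r$, then $K_0(R)=KH_0(R)$.
\end{itemize}

\begin{lemma}\label{lem-idem}
Let $R$ be an algebra that is free over a commutative ground ring, and let $\eps\in R$ be an idempotent. There is a natural exact sequence
$$ K_1(R)\to K_1(R/R\eps R)\to K_0(\eps R\eps)\to K_0(R)\to K_0(R/R\eps R) $$
and a natural fiber sequence $KH(\eps R\eps)\to KH(R)\to KH(R/R\eps R)$.
\end{lemma}

\pf Among perfect $R$-complexes, $R\eps$ generates a copy of the perfect $\eps R\eps$-complexes. By~\cite{Dr}, the quotient is described by the dg algebra obtained from $R$ by freely adjoining an element $\zeta=\eps\zeta\eps$ of degree one with $d\zeta=\eps$. Its zeroth homology is $R/R\eps R$. Apply (K1). \epf

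Given a sequence of idempotents $\eps_1,\dots,\eps_N\in R$, we call the rings
$$ B_l=\eps_l\big(R/(\eps_1,\dots,\eps_{l-1})\big)\eps_l $$
the \emph{layers} of $R$. If the idempotents generate the unit ideal, Lemma~\ref{lem-idem} relates $R$ to its layers by induction. Simple $B_l$-modules correspond bijectively, by $L\mapsto\eps_lL$, to the simple $R$-modules on which $\eps_l$ is the first idempotent that acts nontrivially.

\subsection{Hecke algebras}\label{sub-hecke}

We use the following notation in the two cases.
\begin{center}
\begin{tabular}{l|c|c|c|l}
 & $C$ & $\sigma(x)$ & $o$ & relations\\ \hline
degenerate & $\mathbb A^1$ & $x+1$ & $0$ & $\tau_i^2=1$, \ $x_{i+1}=\tau_ix_i\tau_i+\tau_i$\\
quantum & $\mathbb G_m$ & $q^2x$ & $1$ & $(\tau_i-q)(\tau_i+q^{-1})=0$, \ $x_{i+1}=\tau_ix_i\tau_i$
\end{tabular}
\end{center}
The automorphism $\sigma$ of the curve $C$ generates a group of order $e$ that acts freely. Let $P_n=\Bbbk[C^n]$, with coordinates $x_1,\dots,x_n$. Then $A_n=H_n\otimes P_n$ as a vector space, and $H_n$ is generated by the $\tau_i$. The center of $A_n$ is $Z_n=P_n^{S_n}$, so central characters are multisets of $n$ points of $C$. For a composition $\mu$ write $A_\mu=\bigotimes A_{\mu_i}$ and $Z_\mu=\bigotimes Z_{\mu_i}$.

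There is an evaluation homomorphism $A_n\to H_n$, which is the identity on $H_n$ and sends $x_1$ to $o$. Hence the map in Theorem~\ref{thm-hecke} is split injective, and only surjectivity is at issue. Both $A_n$ and $H_n$ are isomorphic to their opposites, by the map fixing the generators. The algebra $H_n$ is split over $\Bbbk$. Its simple modules are indexed by $e$-regular partitions, and their classes are integer combinations of classes of Specht modules~\cite{Ma}.

Over an algebraically closed field, the \emph{character} of a finite-dimensional $A_n$-module is the formal sum, with multiplicities, of the generalized eigenvalues of $(x_1,\dots,x_n)$. We view these as words in the alphabet $C$. A \emph{segment} is a word $[y;\ell]=(y,\sigma^{-1}y,\dots,\sigma^{1-\ell}y)$ with $\ell\ge1$. A multiset of segments is \emph{periodic} if for some $y,\ell$ it contains all the $[\sigma^iy;\ell]$, and \emph{aperiodic} otherwise. We need two known results.
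\begin{itemize}
\item[(H1)] The character of a module determines its composition factors, and the character of an induction product is the shuffle product of characters \cite{Gr}, \cite[Section 5.3]{Kl}.
\item[(H2)] For $e<\infty$, the number of simple $A_n$-modules with central character $\chi$ equals the number of aperiodic multisegments whose multiset of letters is $\chi$ \cite{AM,Gr}, \cite[Chapter 9]{Kl}.
\end{itemize}
In (H2) both sides are multiplicative over the $\sigma$-orbits in $C$. For a single orbit both equal the dimension of a weight space of $U^+(\widehat{\mf{sl}}_e)$, which is the form of the result in~\cite{Gr,Kl}.

When $e<\infty$, fix a complete discrete valuation ring $\mc O$ with residue field $\Bbbk$, and lift the parameters so that $e=\infty$ over its fraction field $\F$. In the degenerate case take a Cohen ring. In the quantum case take $\Bbbk[[v]]$ and lift $q$ to $q+v$.

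\subsection{Endomorphism rings in $\mc H'$}

In this subsection the ground ring may be any commutative ring. Put $X_{m,n}=Q_+^{\otimes m}\otimes Q_-^{\otimes n}$ if $k\le0$, and reverse the factors if $k>0$. By the defining relations, every object of $\mc H'$ is isomorphic to a direct sum of these.

The basis theorem (\cite[Proposition 5]{Kh}, \cite[Theorem 1.6]{Br}, \cite[Section 10]{BSW2}) says the following. The algebra $\Pi=\End(\mathbf 1)$ is polynomial. For every oriented matching of the endpoints of two objects, choose a reduced diagram, in which no strand crosses itself and no two strands cross twice. Place arbitrary powers of the dot at the terminal ends of the strands. The resulting diagrams form a $\Pi$-basis of the morphism space. In particular, $\End(X_{m,n})$ contains the subalgebra $A_{m,n}=A_m\otimes A_n^{op}\otimes\Pi$.

\begin{prop}\label{prop-red}
These inclusions induce an isomorphism $\bigoplus_{m,n\ge0}K_0(A_{m,n})\cong K_0(\mc H)$.
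\end{prop}

\pf We follow~\cite{BSW1}, writing the formulas for $k\le0$. Let $\cap^r$ and $\cup^r$ denote $r$ nested caps and cups, placed between the upward and the downward strands. Let $J\subset\End(X_{m,n})$ be the $\Pi$-span of the morphisms
$$ (a'\otimes b')\circ\cup^r\circ\cap^r\circ(a\otimes b),\qquad r\ge1,\quad a,a'\in A_m,\quad b,b'\in A_n^{op}. $$
A left factor of $a$ that lies in $A_{m-r}\otimes A_r$ can be slid into $a'$ along the through strands and into $b$ around the caps. So we may take $a$ to be the diagram of a minimal coset representative, and likewise $b'$. Now write $a'$ and $b$ in terms of permutation diagrams with dots at the terminal ends. This produces one reduced diagram, with dots, for each matching that has a cap. Hence $\End(X_{m,n})=A_{m,n}\oplus J$.

Bases of morphisms between $X_{m,n}$ and $X_{m-r,n-r}$ can be chosen in the same way. An endomorphism of $X_{m,n}$ that factors through $X_{m-r,n-r}$, with $r\ge1$, is therefore a sum of terms $(a'\otimes b')\circ\cup\circ f\circ\cap\circ(a\otimes b)$ with $f\in\End(X_{m-1,n-1})$. Expanding $f$ in the basis shows that these terms lie in $J$. So $J$ is the ideal spanned by all such endomorphisms.

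Let $R=\End(\bigoplus_{r\ge0}X_{m-r,n-r})$, and let $\eps$ project onto the summands with $r\ge1$. Then $R/R\eps R=A_{m,n}$, and the inclusion $A_{m,n}\subset\End(X_{m,n})$ splits the quotient map on $K_1$ and on $K_0$. Lemma~\ref{lem-idem} gives $K_0(R)=K_0(\eps R\eps)\oplus K_0(A_{m,n})$. Induct on $\min(m,n)$, pass to the limit, and sum over $m-n$. \epf

\subsection{The case $e=\infty$}\label{sub-generic}

In the degenerate case with $e=\infty$, Theorem~\ref{thm-hecke} is proved in~\cite[Section 5.2]{Kh}. In the quantum case, let $A_n^+=H_n\otimes\Bbbk[x_1,\dots,x_n]\subset A_n$. This subalgebra is graded by $\deg x_i=1$, with $H_n$ in degree zero, and $A_n$ is its localization at the central element $x_1\cdots x_n$.

The graded noetherian ring $B=A_m^+\otimes A_n^+\otimes\Bbbk[c_1,\dots,c_r]$ is free over the polynomial subring $P$ generated by the $x$'s and $c$'s. Its degree zero part $B_0=H_m\otimes H_n=\Bbbk\otimes_PB$ thus has a finite free Koszul resolution over $B$. When $e=\infty$, the algebra $B_0$ is semisimple. By Quillen's theorem~\cite[Section 6, Theorem 7]{Qu}, $B$ is then regular and $K_0(B)=K_0(B_0)$. Central localization of a regular noetherian ring is surjective on $K_0$. Passing to the limit over finite sets of variables proves Theorem~\ref{thm-hecke} for $e=\infty$. $\square$

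\section{Ribbons and the local structure of $A_n$}\label{sec-local}

In this section and the next, $e$ is finite and $I=\Z/e$.

\subsection{An \'etale cover of the center}

Let $\alpha\in\N^I$ have sum $n$. A point of $\Spec Z_\alpha$ is a tuple $(\chi_i)_{i\in I}$ of multisets in $C$, of sizes $\alpha_i$. We encode $\chi_i$ by the monic polynomial $g_i(u)$ with these roots. Taking the union of the multisets makes $Z_\alpha$ a free $Z_n$-module of finite rank. Let $U_\alpha$ be the open set on which
\begin{equation}\label{eq-adm}
\sigma^r\chi_i\cap\chi_j=\emptyset\qquad\mbox{for all } i,j,r\in I \mbox{ with } j\ne i+r .
\end{equation}
It is defined by inverting a nonzero product of resultants $d_\alpha\in Z_\alpha$. The $g_i$ are pairwise coprime on $U_\alpha$, so $U_\alpha\to\Spec Z_n$ is \'etale. These maps are jointly surjective, because every $\sigma$-orbit can be identified equivariantly with $I$. Put
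$$ R_\alpha=A_n\otimes_{Z_n}\Bbbk[U_\alpha]. $$

Each $x_a$ is a root of $\prod g_i$. The Chinese remainder theorem gives orthogonal idempotents $1_{\mathbf i}\in P_n\otimes_{Z_n}\Bbbk[U_\alpha]$, for $\mathbf i\in I^n$. The idempotent $1_{\mathbf i}$ selects the locus where $x_a\in\chi_{\mathbf i_a}$ for all $a$.

A \emph{divided word} is an expression $w=i_1^{(r_1)}\cdots i_s^{(r_s)}$ with $i_l\in I$ and $r_l\ge1$. Let $\mathbf r=(r_1,\dots,r_s)$, and let $\mathbf i$ be the word in which each $i_l$ is repeated $r_l$ times. Assume that $\mathbf i$ has content $\alpha$. Then $1_{\mathbf i}$ is central in $A_{\mathbf r}\otimes_{Z_n}\Bbbk[U_\alpha]$. We claim that the factor it cuts out is a matrix algebra of size $\prod r_l!$ over its center.

Indeed, in the faithful polynomial representation of $A_r$, the element $\tau_a-1$, or $\tau_a-q$ in the quantum case, acts by a nonzero scalar times $(\sigma x_a-x_{a+1})\partial_a$. Here $\partial_a$ is the divided difference. After $\prod_{a\ne a'}(\sigma x_a-x_{a'})$ is inverted, $A_r$ therefore agrees with the nil-Hecke algebra $\End_{Z_r}(P_r)\cong\mathrm{Mat}_{r!}(Z_r)$. For each block of $\mathbf r$, this product is invertible on our factor by~(\ref{eq-adm}), which proves the claim.

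Let $\eps_w\in R_\alpha$ be a diagonal matrix unit of this matrix algebra. It commutes with $Z_{\mathbf r}$, and $\dim\eps_wM=\dim(1_{\mathbf i}M)/\prod r_l!$ for every finite-dimensional module $M$.

\subsection{Ribbons and flags}

A \emph{ribbon} is an interval $(a,a']=\{a+1,\dots,a'\}\subset\Z$, partially ordered by a choice of $c\prec c+1$ or $c+1\prec c$ for each pair of neighbors. We consider ribbons up to translation by $e\Z$. The \emph{weight} of a ribbon, in $\N^I$, counts its elements of each residue.

We regard a multiset $b$ of ribbons as a poset, the disjoint union of its members. A \emph{flag} of type $i_1^{(r_1)}\cdots i_s^{(r_s)}$ in $b$ is a chain of lower order ideals $\emptyset=J_0\subset\dots\subset J_s=b$ whose $l$-th \emph{step} $J_l\setminus J_{l-1}$ consists of $r_l$ elements of residue $i_l$. Neighbors have different residues, so each step is an antichain.

Choose an $e$-periodic function $h:\Z\to\mathbb R$ whose values $h(0)<h(1)<\dots<h(e-1)$ are linearly independent over $\Q$. Put $\theta(c)=h(c)-h(c-1)$ and extend $\theta$ additively to subsets and to weights. The \emph{slope} of a nonzero weight $\beta$ is $\theta(\beta)/|\beta|$. The kernel of $\theta$ on $\Z^I$ is spanned by $(1,\dots,1)$, so two weights have the same slope only if they are proportional.

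Turn each interval $(a,a']$, of slope $\mu$, into a ribbon by the rule
$$ c\prec c+1\quad\Longleftrightarrow\quad \eta(c):=h(c)-h(a)-\mu\,(c-a)<0 . $$
Since $\eta(a)=\eta(a')=0$, every order ideal $J$ of this ribbon satisfies
\begin{equation}\label{eq-stab}
\theta(J)-\mu|J|=\sum_{c\in J,\ c+1\notin J}\eta(c)\ -\sum_{c\notin J,\ c+1\in J}\eta(c)\ \le\ 0 .
\end{equation}
Let $\mc R$ be the set of these ribbons, with $(e-1,e-1+\ell e]$ omitted for every $\ell\ge1$.

A multisegment on one $\sigma$-orbit is uniquely the union of an aperiodic one and of sets $\{[\sigma^iy;\ell]\}_{i\in I}$. Such a set has weight $(\ell,\dots,\ell)$, as does the omitted ribbon of length $\ell e$. Comparing generating functions gives
\begin{equation}\label{eq-count}
\#\{\mbox{multisets in $\mc R$ of weight $\beta$}\}=\#\{\mbox{aperiodic multisegments of weight $\beta$}\}.
\end{equation}

Call a ribbon of $\mc R$ \emph{real} if its length is not divisible by $e$. The coordinates of its weight then take two consecutive values. So the weight is indivisible, the slope is nonzero, and the slope determines the ribbon.

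The other ribbons in $\mc R$ are $\rho_{j,\ell}=(j,j+\ell e]$ for $0\le j\le e-2$. We say that $\rho_{j,\ell}$ has \emph{color} $j$ and consists of $\ell$ \emph{periods}. Its slope is zero, and $c\prec c+1$ exactly when $\bar c<j$, where $\bar c\in\{0,\dots,e-1\}$ is the residue. By~(\ref{eq-stab}), its order ideals with $\theta(J)=0$ are the unions of the last few periods.

We now attach a divided word $w_b$ to each multiset $b$ in $\mc R$.
\begin{itemize}
\item Let $\rho$ be real. Choose a residue $i_1$ that occurs among its minimal elements, remove all $r_1$ minimal elements of that residue, and repeat. To $m$ copies of $\rho$ attach the word $i_1^{(mr_1)}i_2^{(mr_2)}\cdots$. The $r_l$ have greatest common divisor $1$, because the weight of $\rho$ is indivisible.
\item Let $b$ consist of ribbons of slope zero. Let $\nu^j_r$ be the number of its ribbons of color $j$ with at least $r$ periods, so that $\nu^j$ is a partition. Attach the word $\prod_j v_j(\nu_1^j)v_j(\nu_2^j)\cdots$, where
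$$ v_j(m)=0^{(m)}1^{(m)}\cdots j^{(m)}\,(e-1)^{(m)}(e-2)^{(m)}\cdots(j+1)^{(m)} . $$
\item In general, split $b$ by slope and concatenate the words in order of decreasing slope.
\end{itemize}

\begin{lemma}\label{lem-flag}
The multisets in $\mc R$ of weight $\alpha$ can be totally ordered so that each $b$ has exactly one flag of type $w_b$, and no flag of type $w_{b'}$ for $b'>b$.
\end{lemma}

\pf Let $\Gamma_b$ be the concave piecewise linear function on $[0,n]$, vanishing at $0$, to which each ribbon of $b$ contributes a piece with its own length and slope. By~(\ref{eq-stab}), every order ideal of $b$ satisfies $\theta(J)\le\Gamma_b(|J|)$. At a vertex of $\Gamma_b$, equality forces $J$ to be the union of the ribbons to the left of that vertex.

Suppose that $b$ has a flag of type $w_{b'}$. Then the vertices of $\Gamma_{b'}$ lie on or below $\Gamma_b$, so $\Gamma_{b'}\le\Gamma_b$. Assume equality. Then $b$ and $b'$ have the same real ribbons, and the flag is a concatenation of flags, one for each slope. For a nonzero slope there is exactly one such flag, since each step must take all the minimal elements of its residue.

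It remains to treat slope zero. A factor $v_j(m)$ of $w_{b'}$ takes some consecutive periods from each ribbon. It lists every residue once, so these periods determine its steps. The steps are compatible with the order precisely when, inside the pieces taken, $c\prec c+1$ holds if and only if $\bar c\le j$. A nonempty piece of color $j'$ satisfies this in two cases only: $j'=j+1$, or $j'=j$ and the piece is a single period.

Denote the partitions for $b$ and $b'$ by $\nu^j$ and $\kappa^j$. It follows that $\sum j|\kappa^j|\le\sum j|\nu^j|$. If equality holds, only the second case occurs. The flags are then counted by tuples of $0$--$1$ matrices, one for each $j$, with row sums $\kappa^j$ and column sums the conjugate of $\nu^j$. Such a matrix exists only if $\kappa^j\le\nu^j$ in the dominance order, and there is exactly one if $\kappa^j=\nu^j$.

So it suffices to order the $b$'s by $\int\Gamma_b$, then by $\sum j|\nu^j|$, then lexicographically by $(\nu^0,\dots,\nu^{e-2})$, breaking ties arbitrarily. \epf

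\subsection{The layers of $R_\alpha$}

Write $\eps_b=\eps_{w_b}$, and list these idempotents in decreasing order of $b$.

\begin{prop}\label{prop-layers}
The $\eps_b$ generate the unit ideal of $R_\alpha$. Each layer $B_b$ has a nilpotent ideal with smooth commutative quotient.
\end{prop}

\pf A ribbon $\rho$ is the poset of boxes of a connected skew shape with no $2\times2$ square, each box being named by its content. Take the corresponding skew representation over $\F$, a multiplicity space in a Specht module (see~\cite[Chapter 2]{Kl} and~\cite{Ra}), and reduce an $\mc O$-lattice in it. This gives an $A_{|\rho|}$-module $L_\rho$ on which the center acts by scalars. Its character is
$$ \sum\,(\sigma^{c_1}o,\sigma^{c_2}o,\dots), $$
summed over the linear extensions $(c_1,c_2,\dots)$ of $\rho$. Twisting by $x_a\mapsto x_a+y$, or by $x_a\mapsto x_ay$ in the quantum case, gives a family $L_\rho(y)$ over $y\in C$.

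For $b=\{\rho_1,\dots,\rho_m\}$, let $\Delta_b$ be the induction product of the $L_{\rho_l}(y_l)$. It is a family of $A_n$-modules over $C^m$. Map $C^m$ to $\Spec Z_\alpha$ by
$$ \chi_i=\{\sigma^cy_l\ :\ 1\le l\le m,\ c\in\rho_l,\ c\equiv i\}, $$
and let $Y_b$ be the preimage of $U_\alpha$. Over $Y_b$, the family $\Delta_b$ is an $R_\alpha$-module. Let $X_b$ be the quotient of $Y_b$ by the permutations of equal ribbons. It is a principal open subset of a product of symmetric powers of $C$, and hence smooth. Its coordinates are the coefficients of the polynomials
$$ f_\rho(u)=\prod_{l:\ \rho_l=\rho}(u-y_l). $$

By the shuffle formula, $\dim\eps_w\Delta_b(y)$ is the number of flags of type $w$ in $b$, at every geometric point $y$ of $Y_b$. By Lemma~\ref{lem-flag}, the idempotents preceding $\eps_b$ kill $\Delta_b$, and $\eps_b\Delta_b$ is a line bundle on $Y_b$. We obtain a homomorphism $\phi_b:B_b\to\Bbbk[Y_b]$.

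We claim that its image is $\Bbbk[X_b]$. The value of $\phi_b(a)$ at $y$ is the trace of $a$ on $\Delta_b(y)$. Permuting the parameters of equal ribbons does not change the composition factors of $\Delta_b(y)$, by (H1). So the image lies in $\Bbbk[X_b]$.

For the reverse inclusion, note that $Z_{\mathbf r}$ acts on $\eps_b\Delta_b$ through the unique flag of type $w_b$. Consider a step of residue $i$. The product $\prod(u-\sigma^{-i}x_a)$ over the corresponding block acts by the product of the $u-y_l$, with one factor for each element of $\rho_l$ in the step. For a real ribbon $\rho$ we get powers of $f_\rho$ whose exponents have greatest common divisor $1$. From the factor $v_j(\nu_r^j)$ we get $\prod_{\ell\ge r}f_{\rho_{j,\ell}}$. Monic Laurent series in $u^{-1}$ with coefficients in the image of $\phi_b$ form a group under multiplication, so the image contains the coefficients of every $f_\rho$. It also contains the image of $\Bbbk[U_\alpha]$, which supplies $d_\alpha^{-1}$ and, in the quantum case, the inverses of the $f_\rho(0)$. This proves the claim.

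To finish, we may assume that $\Bbbk$ is algebraically closed. The points of $\bigsqcup_bX_b$ give one-dimensional modules of the layers, and hence pairwise non-isomorphic simple $R_\alpha$-modules. We count those lying over a point $(\chi_i)\in U_\alpha$. For $y\in C$ let $\beta(y)_i$ be the multiplicity of $\sigma^iy$ in $\chi_i$. A point of $\bigsqcup_bX_b$ over $(\chi_i)$ is a choice, for every $y$, of a multiset in $\mc R$ of weight $\beta(y)$. By~(\ref{eq-adm}), each $\sigma$-orbit contains at most one $y$ with $\beta(y)\ne0$. By~(\ref{eq-count}) and (H2), the number of choices equals the number of simple $A_n$-modules with central character $\bigcup\chi_i$. These are exactly the simple $R_\alpha$-modules over $(\chi_i)$.

Thus we have found all simple $R_\alpha$-modules. None of them is killed by every $\eps_b$, so the $\eps_b$ generate the unit ideal. Moreover, $\ker\phi_b$ kills every simple $B_b$-module. The ring $B_b$ is finite over a finitely generated commutative algebra, so its Jacobson radical is nilpotent. \epf

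\subsection{Descent}

\begin{lemma}\label{lem-descent}
Let $Z\to Z'$ be a homomorphism of commutative $\Bbbk$-algebras, with $Z'$ free of finite rank over $Z$. Let $d\in Z'$ be a non-zero-divisor such that $\Spec Z'[d^{-1}]\to\Spec Z$ is \'etale and surjective. For every flat $Z$-algebra $R$, commutative or not, the map $NK_0(R)\to NK_0(R\otimes_ZZ'[d^{-1}])$ is injective.
\end{lemma}

\pf The group $NK_0(R)$ is naturally a summand of $NK_1(R[v^{\pm1}])$, so it suffices to treat $NK_1$. This is the reduced Grothendieck group of pairs $(M,\nu)$, with $\nu$ a nilpotent endomorphism of a finitely generated projective module $M$. A square matrix $\Theta$ over $Z$ acts on it by $\nu\mapsto\nu\otimes\Theta$. We use two facts about this action.
\begin{itemize}
\item It extends, through $\Theta\mapsto\det(1-T\Theta)$, to an action of the ring of big Witt vectors. The annihilator of any element is the preimage of an ideal of some truncation $W_r(Z)$ \cite{St,Wei2}.
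\item For $R'=R\otimes_ZZ'$, the group $NK_1(R'[d^{-1}])$ is the colimit of $NK_1(R')$ along $\nu\mapsto d\nu$ \cite{Vo}, \cite[Section V.8]{Wei}.
\end{itemize}
Suppose that $\xi\ne0$ lies in the kernel. For some $N$, its image in $NK_1(R')$ is killed by $d^N\Theta$, for every square matrix $\Theta$ over $Z'$. Restricting scalars shows that $d^N\Theta$, viewed as a matrix over $Z$, kills $\xi$.

The annihilator of $\xi$ lies in a maximal ideal of some $W_r(Z)$. This ideal is the preimage of a maximal ideal $\mf m\subset Z$ under a ghost map $\Theta\mapsto\mathrm{tr}(\Theta^j)$ with $j\ne0$ in $\Bbbk$. Indeed, these ghost maps exhibit $W_r(Z)$ as a nilpotent extension of a product of copies of $Z$. Taking for $\Theta$ the companion matrix of $u^j-c$, we get
$$ j\,\mathrm{Tr}_{Z'/Z}(d^{Nj}c)\in\mf m\qquad\mbox{for all } c\in Z'. $$
But $Z'/\mf mZ'$ has a direct factor that is a separable field extension of $Z/\mf m$ in which $d\ne0$. The trace of this extension is nonzero, a contradiction. \epf

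\begin{prop}\label{prop-reg}
We have $K_0(A_m\otimes A_n\otimes\Pi)=KH_0(A_m\otimes A_n\otimes\Pi)$.
\end{prop}

\pf Consider the following property of a $\Bbbk$-algebra $D$: the group $NK_0(D\otimes T)$ vanishes for every smooth commutative $\Bbbk$-algebra $T$. The algebra $\Pi$ has this property. Suppose that $D$ has it. Modulo nilpotent ideals, the layers of $R_\alpha\otimes D\otimes T$ are the rings $\Bbbk[X_b]\otimes D\otimes T$. So $NK_0(R_\alpha\otimes D\otimes T)=0$ by Lemma~\ref{lem-idem} and (K2). Lemma~\ref{lem-descent}, with $Z=Z_n$, $Z'=\prod_\alpha Z_\alpha$ and $d=(d_\alpha)$, now shows that $A_n\otimes D$ has the property. Apply this twice and use (K3). $\square$

\section{Homotopy $K$-theory of $A_n$}\label{sec-KH}

\begin{prop}\label{prop-KH}
Let $D$ be a $\Bbbk$-algebra with $KH_i(D)=0$ for $i<0$. Then the same vanishing holds for $A_n\otimes D$, and $KH_0(H_n\otimes D)\to KH_0(A_n\otimes D)$ is surjective.
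\end{prop}

Since $H_n$ is finite-dimensional and split, $KH(H_n\otimes D)$ is a finite sum of copies of $KH(D)$. The proposition can therefore be applied with $D=H_m\otimes\Pi$ and with $D=A_n\otimes\Pi$. It shows that
$$ K_0(H_m\otimes H_n)=KH_0(H_m\otimes H_n\otimes\Pi)\longrightarrow KH_0(A_m\otimes A_n\otimes\Pi) $$
is surjective. Together with Proposition~\ref{prop-reg}, this gives Theorem~\ref{thm-hecke}. We prove Proposition~\ref{prop-KH} separately in the two cases.

\subsection{The quantum case}

We use induction on $n$. Put $B=A_n^+\otimes D$, so that $KH(B)\simeq KH(H_n\otimes D)$ by (K2). Let $z_r$ be the $r$-th elementary symmetric polynomial in $x_1,\dots,x_n$, with $z_0=1$. Let $\mc T_j$ be the category of perfect $B$-complexes on whose homology $z_{n-j+1},\dots,z_n$ act locally nilpotently. Then $\mc T_{n+1}=0$, and there is a fiber sequence
$$ KH(\mc T_1)\to KH(B)\to KH(A_n\otimes D). $$
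It suffices to show that $KH(\mc T_1)$ has no negative homotopy groups. By the induction hypothesis, this will follow from
\begin{equation}\label{eq-graded}
KH(\mc T_j/\mc T_{j+1})\simeq KH(H_j\otimes A_{n-j}\otimes D),\qquad 1\le j\le n .
\end{equation}

Let $\mc D_j$ be the derived category of all $B$-complexes on whose homology $z_{n-j+1},\dots,z_n$ are locally nilpotent and $z_{n-j}$ is invertible. By the Thomason--Neeman localization theorem~\cite{Ne}, the quotient $\mc T_j/\mc T_{j+1}$ is, up to summands, the category of compact objects of $\mc D_j$.

A module $M$ in $\mc D_j$ is supported on the points of $\mathbb A^n$ with exactly $j$ zero coordinates. Hence $M=\bigoplus_{|J|=j}M_J$, where $x_a$ is locally nilpotent on $M_J$ for $a\in J$ and invertible for $a\notin J$. The intertwiner
$$ \varphi_a=(x_{a+1}-x_a)\tau_a-(q-q^{-1})x_{a+1} $$
interchanges $x_a$ and $x_{a+1}$, and satisfies $\varphi_a^2=(q^{-1}x_{a+1}-qx_a)(q^{-1}x_a-qx_{a+1})$. This square is invertible on $M_J$ if $J$ contains exactly one of $a$ and $a+1$. So all the $M_J$ vanish as soon as $M_{\{1,\dots,j\}}$ does.

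Let $B'=A_j^+\otimes A_{n-j}^+\otimes D$. Let $\mc D_j'$ be the derived category of $B'$-complexes on whose homology $x_1,\dots,x_j$ are locally nilpotent and $x_{j+1},\dots,x_n$ are invertible. Induction maps $\mc D_j'$ to $\mc D_j$. Its right adjoint is restriction followed by local cohomology along the elementary symmetric polynomials in $x_1,\dots,x_j$. On homology this adjoint is $M\mapsto M_{\{1,\dots,j\}}$, so it detects zero objects.

For a module $N$ in $\mc D_j'$, the induced module is filtered over $\Bbbk[x_1,\dots,x_n]$ by the twists of $N$ by minimal coset representatives. Only $N$ itself contributes to the summand indexed by $\{1,\dots,j\}$. So the unit of the adjunction is an isomorphism, and $\mc D_j'\simeq\mc D_j$.

Let $F$ be the Koszul complex resolving the $A_j^+$-module $H_j=A_j^+\otimes_{\Bbbk[x_1,\dots,x_j]}\Bbbk$. Koszul complexes detect nonzero complexes with torsion homology, so $F\otimes A_{n-j}\otimes D$ is a compact generator of $\mc D_j'$. The compact objects are thus the perfect complexes over $E\otimes A_{n-j}\otimes D$, where $E=\End_{A_j^+}(F)^{op}$. The dg algebra $E$ inherits an internal grading, and its cohomology
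$$ \mathrm{Ext}^s_{\Bbbk[x_1,\dots,x_j]}(\Bbbk,H_j)=\Lambda^s(\Bbbk^j)\otimes H_j $$
lies in internal degree $-s$. So $E$ is quasi-isomorphic to its subalgebra in nonpositive internal degrees, whose degree zero part is quasi-isomorphic to $H_j$. Now (K2) gives~(\ref{eq-graded}). $\square$

\subsection{The degenerate case}

Here $e=p$ is the characteristic. We show that $KH(H_n\otimes D)\to KH(A_n\otimes D)$ is an equivalence for every $D$.

Work first over $\Z$. For a composition $\mu$ of $n$ with $n$ nonnegative parts, put $M_\mu=A_n\otimes_{\Z[S_\mu]}\Z$. Let
$$ \mc S=\End_{A_n}\Big(\bigoplus_\mu M_\mu\Big)^{op}, $$
with idempotents $1_\mu$. For an $A_n$-module $V$, the algebra $\mc S$ acts on $\bigoplus_\mu V^{S_\mu}$. The ring $Z_\mu$ maps to $1_\mu\mc S1_\mu$, and $1_\omega\mc S1_\omega=A_n$ for $\omega=(1^n)$. The same construction for $H_n$ gives the Schur algebra $\mc S^0$. Inclusion and evaluation induce homomorphisms $\mc S^0\to\mc S\to\mc S^0$ that fix the $1_\mu$.

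List the $1_\mu$ in decreasing lexicographic order, and let $B_\mu^0$ and $B_\mu$ be the layers of $\mc S^0$ and $\mc S$. They vanish unless $\mu$ is a partition, since rearranging $\mu$ does not change $M_\mu$ up to isomorphism.

Let $\lambda$ be a partition with column lengths $\ell_1,\dots,\ell_m$, where $m=\lambda_1$. The segment $[y;\ell]$ is the character of a rank one $A_\ell$-module, on which $S_\ell$ acts by the sign. Let $\Delta_\lambda$ be the induction product of the modules $[y_l;\ell_l]$, over $\Z[y_1,\dots,y_m]$. Then $\Delta_\lambda^{S_\mu}$ is free, and its rank is the number of $0$--$1$ matrices with row sums $\mu$ and column sums $(\ell_l)$. This number is $0$ for $\mu>\lambda$ and $1$ for $\mu=\lambda$. The $\mc S$-module $W_\lambda=\bigoplus_\mu\Delta_\lambda^{S_\mu}$ therefore gives a homomorphism $\phi_\lambda:B_\lambda\to\Z[y_1,\dots,y_m]$.

\begin{lemma}\label{lem-schur}
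We have $B_\lambda^0=\Z$, and $\phi_\lambda$ identifies $B_\lambda$ with the polynomial ring on the non-leading coefficients of the $f_\ell(u)=\prod_{l:\,\ell_l=\ell}(u-y_l)$.
\end{lemma}

\pf Consider the Mackey filtration of $\Delta_\lambda\otimes\Q$ over $A_\lambda$. Only one quotient has $S_\lambda$-invariants, the one in which the $i$-th block receives the $i$-th letter of each segment of length at least $i$. So $\phi_\lambda$ sends the product $\prod(u-x_a)$ over the $i$-th block to $\prod_{\ell\ge i}f_\ell(u+i-1)$. Hence $\phi_\lambda(Z_\lambda)$ is the stated polynomial ring, which has $\lambda_1$ variables. It now suffices to show that $B_\lambda$ is generated by $\lambda_1$ elements of $Z_\lambda$.

Filter $\mc S$ by degree in the $x_a$. We have $1_\mu\mc S1_\nu=M_\nu^{S_\mu}$. The $S_\mu$-invariants of the permutation module $\gr M_\nu$ are spanned by the elements
$$ \sum_{w\in S_\mu/S_\kappa}wfv\otimes1, $$
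where $v$ is a minimal double coset representative, $S_\kappa=S_\mu\cap vS_\nu v^{-1}$, and $f\in Z_\kappa$. The same expressions are invariant in $M_\nu$. Hence $\gr\mc S$ is the analogous algebra for $P_n\rtimes S_n$, namely the algebra of symmetric tensors in $\mathrm{Mat}_n(\Z[x])^{\otimes n}$. Its layer $B_\lambda'$ surjects onto $\gr B_\lambda$. So we need only generate $B_\lambda'$ by $\lambda_1$ homogeneous elements of $Z_\lambda$.

The algebra $\gr\mc S$ is spanned by the coefficients of the tensors $g^{\otimes n}$, where $g=1+\sum t_{ijr}x^rE_{ij}$ is a finite sum and the $t_{ijr}$ are formal variables. Over power series in these variables, factor $g=g_-g_0g_+$ into lower unitriangular, diagonal and upper unitriangular matrices. The element $(g_+^{\otimes n}-1)1_\lambda$ lies in the ideal generated by the $1_\mu$ with $\mu>\lambda$, and so does $1_\lambda(g_-^{\otimes n}-1)$. Thus, with coefficients in $B_\lambda'$,
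\begin{equation}\label{eq-gauss}
1_\lambda\, g^{\otimes n}\,1_\lambda=g_0^{\otimes n}\,1_\lambda .
\end{equation}
It follows that $B_\lambda'$ is a quotient of $Z_\lambda$. In degree zero this shows that $B^0_\lambda$ is a quotient of $\Z$, and it equals $\Z$ because it maps to $\Z[y_1,\dots,y_m]$.

Let $N_i(u)=\prod(1+ux_a)$, the product over the $i$-th block, and let $N_{n+1}=1$. Formula~(\ref{eq-gauss}) also holds for the matrix $g$ that equals $\left(\begin{smallmatrix}1+ux&1\\-1&0\end{smallmatrix}\right)$ in positions $i,i+1$ and is the identity elsewhere. The right side is then $N_i/N_{i+1}$. On the left, each of the two off-diagonal entries must be used $\lambda_{i+1}$ times, so the entry $1+ux$ is used $\lambda_i-\lambda_{i+1}$ times. Hence $N_i/N_{i+1}$ is a polynomial of degree at most $\lambda_i-\lambda_{i+1}$ over $B_\lambda'$, and this is also true for $i=n$. The nonconstant coefficients of these polynomials generate $B_\lambda'$, and there are $\lambda_1$ of them. \epf

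From now on reduce everything modulo $p$. By Lemma~\ref{lem-schur}, the simple $\mc S$-modules over $\overline{\F}_p$ are labelled by multisegments $\mf m=\{[y_l;\ell_l]\}$. Denote them by $L(\mf m)$, and write $\lambda(\mf m)$ for the partition with column lengths $\ell_l$. Let $W(\mf m)$ and $\Delta(\mf m)=1_\omega W(\mf m)$ be the specializations of $W_\lambda$ and $\Delta_\lambda$. Then $L(\mf m)$ occurs in $W(\mf m)$, and it does not occur in $W(\mf n)$ if $\lambda(\mf n)<\lambda(\mf m)$. The nonzero modules $1_\omega L(\mf m)$ are the simple $A_n$-modules, each listed once.

\begin{lemma}\label{lem-periodic}
We have $1_\omega L(\mf m)=0$ if and only if $\mf m$ is periodic.
\end{lemma}

\pf Let $\mf m$ contain $[y+i;\ell]$ for all $i\in\F_p$. In the completed shuffle algebra over $\Z$, form the $p\times p$ matrix
$$ G_{ij}=\sum_{r\ge0,\ r\equiv i-j}[y+i;r],\qquad i,j\in\F_p, $$
where $[y;0]=1$. Let $\partial_c$ delete the first letter of a word if that letter is $y+c$, and kill the word otherwise. This is a derivation of the shuffle product, and $\partial_cG_{ij}=\delta_{i,c}G_{c-1,j}$. So $\partial_c\det G$ is a determinant with two equal rows. It vanishes for all $c$, and hence $\det G=1$.

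In degree $p\ell$, one term of $\det G$ is $\pm\prod_i[y+i;\ell]$. In every other term the lengths of the $p$ factors are not all equal, so they strictly dominate $(\ell^p)$. Multiply by the remaining segments of $\mf m$ and use (H1). This expresses the class of $\Delta(\mf m)$ through classes of modules $\Delta(\mf n)$ with $\lambda(\mf n)<\lambda(\mf m)$. If $1_\omega L(\mf m)$ were nonzero, it would occur in $\Delta(\mf m)$ and in none of these. So it is zero. The converse follows by counting, from (H2). \epf

Let $\overline{\mc S}$ and $\overline{\mc S}{}^0$ be the quotients by the ideals generated by $1_\omega$, with layers $\overline B_\lambda$ and $\overline B{}^0_\lambda$. There are unital maps in both directions between these two layers. So either both vanish, or $\overline B{}^0_\lambda=\F_p$ and $\overline B_\lambda\ne0$. By Lemma~\ref{lem-periodic}, the geometric points of $\Spec\overline B_\lambda\subset\Spec B_\lambda$ are the tuples $(f_\ell)$ in which some $f_\ell$ is divisible by $u^p-u-c$ for some $c$.

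This locus is a cone in suitable coordinates. Put $v=u^p-u$, and write a monic polynomial of degree $N$ as
$$ f=\sum_{r=0}^{p-1}u^rF_r(v),\qquad F_r(v)=\sum_sa_{r+ps}v^s,\qquad a_N=1 . $$
Then $a_0,\dots,a_{N-1}$ are coordinates on the space of such polynomials. The polynomial $f$ is divisible by some $v-c$ exactly when the $F_r$ have a common root. The scaling $a_i\mapsto\xi^{N-i}a_i$ replaces $F_r(v)$ by $\xi^{N-r}F_r(\xi^{-p}v)$, so it preserves this condition. Consequently a nonzero $\overline B_\lambda$, taken modulo its nilradical, is $\N$-graded with $\F_p$ in degree zero.

By (K2), the maps $B_\lambda^0\to B_\lambda$ and $\overline B{}^0_\lambda\to\overline B_\lambda$ are equivalences for the functor $KH(-\otimes_{\F_p}D)$. By Lemma~\ref{lem-idem}, so are $\mc S^0\to\mc S$ and $\overline{\mc S}{}^0\to\overline{\mc S}$. One more application of Lemma~\ref{lem-idem}, with $\eps=1_\omega$, gives the same for $H_n\to A_n$. This proves Proposition~\ref{prop-KH} and Theorem~\ref{thm-hecke}. $\square$

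\section{The Grothendieck ring of $\mc H$}\label{sec-ring}

\subsection{Projective modules and symmetric functions}

The next lemma is well known.

\begin{lemma}\label{lem-ch}
The map $\ch$ is an isomorphism from $\bigoplus_nK_0(H_n)$ onto $\Sym_e$.
\end{lemma}

\pf The map $\ch$ is the transpose of the decomposition map $\mathrm{dec}:s_\lambda\mapsto[S^\lambda]$. The latter is a surjective ring homomorphism onto the Grothendieck ring of finite-dimensional modules over the $H_n$. So $\ch$ is injective, and its image is the orthogonal complement of the ideal $\ker(\mathrm{dec})$.

Suppose that $e$ divides $r$, and recall that $p_r=\sum_j(-1)^js_{(r-j,1^j)}$. A standard tableau of shape $(r-1-j,1^j)$ extends to a hook tableau of size $r$ in two ways. The new boxes have contents $r-1-j$ and $-1-j$, which agree modulo $e$, and the two shapes have opposite signs in $p_r$. So $\mathrm{dec}(p_r)$ has zero character after pulling back by evaluation, and it vanishes by (H1).

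Hence the image of $\ch$ is a saturated subgroup of $\Sym_e$. The ranks agree in each degree, because $e$-regular partitions of $n$ are equinumerous with partitions of $n$ having no part divisible by $e$. \epf

Proposition~\ref{prop-red}, Theorem~\ref{thm-hecke} and Lemma~\ref{lem-ch} give an isomorphism of abelian groups $\gamma:\mf h_{k,e}\to K_0(\mc H)$. It sends $\ch(\eps)^+\ch(\eps')^-$ to $[Q_{+,\eps}][Q_{-,\eps'}]$, with the factors reversed if $k>0$. It remains to show that $\gamma$ is multiplicative.

\subsection{Multiplication}

Suppose first that $e=\infty$. The degenerate case is~\cite[Theorem 1.1]{BSW1}, so consider the quantum case. The restriction of $\gamma$ to each copy of $\Sym$ is multiplicative, since tensor product corresponds to induction. For $k=0$, the objects $Q_{\pm,\eps}$ come from the HOMFLY-PT skein category, which is braided. Their classes commute, as required. The contravariant symmetry of~\cite{BSW2} that interchanges $Q_+$ and $Q_-$ replaces $k$ by $-k$. It corresponds to the isomorphism $\mf h_k\cong\mf h_{-k}$ that sends $s_\lambda^\pm$ to $s_{\lambda^*}^\mp$, where $\lambda^*$ is the conjugate partition. So we may assume that $k=-l<0$. We may also enlarge $\Bbbk$, since $\gamma$ is compatible with field extension.

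By~\cite{BSW2}, the category $\mc H$ acts on modules over the cyclotomic Hecke algebras $A_n/(f(x_1))$, with $Q_+$ acting by induction and $Q_-$ by restriction. Here $f$ is any monic polynomial of degree $l$ with a constant term prescribed by $t$. Choose $f$ so that its $l$ roots lie in distinct $\sigma$-orbits. The cyclotomic algebras are then semisimple. Their simple modules $S^{\boldsymbol\mu}$ are indexed by $l$-tuples of partitions and have weight bases of standard tableaux~\cite{AK}. We identify the sum of their Grothendieck groups with $\Sym^{\otimes l}$.

For $\eps\in H_r$, the multiplicity of $S^{\boldsymbol\nu}$ in $Q_{+,\eps}S^{\boldsymbol\mu}$ is $\dim\eps V$, where $V=\Hom(S^{\boldsymbol\mu},\mathrm{Res}\,S^{\boldsymbol\nu})$. The character of the $A_r$-module $V$ is the shuffle product of the characters of the skew shapes $\nu^i/\mu^i$. By (H1), its restriction to $H_r$ has class $\prod_is_{\nu^i/\mu^i}$. So $[Q_{+,\eps}]$ acts as multiplication by the iterated coproduct of $\ch(\eps)$, and $[Q_{-,\eps}]$ acts as the adjoint operator.

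These operators define the Fock representation of $\mf h_{-l}$. It is faithful, because the Heisenberg algebra of nonzero central charge is simple. Thus the bijection $\gamma$, followed by a ring homomorphism, is an injective ring homomorphism. Hence $\gamma$ is multiplicative.

\medskip

Now let $e<\infty$, and recall the rings $\mc O\subset\F$ of Section~\ref{sub-hecke}. For a ground ring $\Lambda\in\{\Bbbk,\mc O,\F\}$ put $G_\Lambda=\bigoplus_{m,n}K_0(H_m\otimes H_n^{op})$. Proposition~\ref{prop-red} gives maps
$$ G_\Lambda\stackrel{\iota}{\longrightarrow}K_0(\mc H_\Lambda)\stackrel{\pi}{\longrightarrow}G_\Lambda,\qquad\pi\iota=\mathrm{id}, $$
where $\pi$ is induced by evaluation and by sending the generators of $\Pi$ to zero. Both maps commute with change of ground ring, and hence so does the operation $a*b=\pi(\iota(a)\iota(b))$.

Over the fields $\Bbbk$ and $\F$, the map $\iota$ is bijective and $*$ is the product of the Grothendieck ring. The map $G_{\mc O}\to G_\Bbbk$ is bijective, since idempotents lift. The map $G_{\mc O}\to G_\F=\mf h_k$ is $\ch\otimes\ch$, since $\dim\eps S^\lambda$ does not change when $\eps$ is lifted. So the composite
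$$ K_0(\mc H)\cong G_\Bbbk\cong G_{\mc O}\longrightarrow\mf h_k $$
is multiplicative. It is inverse to $\gamma$, and Theorem~\ref{thm-main} follows. $\square$

\subsection{Remarks on the hypotheses}\label{sub-remarks}

Khovanov's category is defined over any commutative ring, but Theorem~\ref{thm-main} does not extend even to principal ideal domains.

\begin{prop}
For Khovanov's category over $\Z$, the map $\bigoplus_{m,n}K_0(\Z[S_m\times S_n])\to K_0(\mc H)$ is not surjective.
\end{prop}

\pf Let $R=\Z[S_2\times S_2]$. The ring $R[c]$ is a retract of $A_{2,2}$. By Proposition~\ref{prop-red}, surjectivity would give $K_0(R)=K_0(R[c])$, and hence $\mathrm{Pic}\,R=\mathrm{Pic}\,R[c]$. The reduced ring $R$ would then be seminormal~\cite{Sw}. But if $s,s'$ generate the two factors, the element $(1-s)(1-s')/2$ is not in $R$, while its square and cube are. \epf

\emph{Remark:} The deformation of Licata and Savage is the subcategory of $\Heis_{-1}(z,-z^{-1})$, with $z=q-q^{-1}$, in which the dot is not inverted~\cite{BSW2}. Its morphism spaces have bases of the same kind~\cite{LS}, so Proposition~\ref{prop-red} holds for it with $A_n^+$ in place of $A_n$. When $e=\infty$, Section~\ref{sub-generic} shows that the inclusion of categories induces an isomorphism of Grothendieck rings, which proves their conjecture. We have not treated this subcategory at roots of unity. Section~\ref{sec-local} uses the free action of $\sigma$, and that fails at $x=0$.

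\end{document}
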